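# Tight Bounds for the 1-Cluster Problem in the Local Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the 1-cluster problem, $n$ users each hold a point in $\mathbb R^d$. The goal is to find a ball containing at least $t-\Delta$ of the points, with radius at most $w$ times that of the smallest ball containing $t$ of them. Nissim and Stemmer gave a three-round protocol with local differential privacy for $w=O(1)$ and $t,\Delta\approx n^{0.67}$. They asked whether interaction can be avoided.

We give a non-interactive protocol for every $w>1$, in which each user sends one bit, and we prove a matching lower bound. In polylogarithmic dimension, the two determine the optimal loss $\Delta$ up to polylogarithmic factors for all $\sqrt n/\epsilon\le t\le n/2$. For $t=n/2$ and constant $\epsilon$ the optimal loss is
$$\tilde\Theta\left(n^{\frac12+\frac2\pi\arctan\frac1w}\right).$$

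For large enough constant $w$, a second round reduces the loss to $\tilde O(\sqrt n/\epsilon)$, provided that $t\ge n^{1/2+O(1/w^2)}\sqrt d/\epsilon$. We show that $t\ge n^{1/2+\Omega(1/w^2)}/\epsilon$ is necessary with any number of rounds.

## 1 Introduction

We ask how well an untrusted server can locate a small cluster in data protected by local differential privacy (LDP). Private cluster location was introduced by Nissim, Stemmer and Vadhan [13]. It is a component of private clustering algorithms and of the sample and aggregate framework.

**Definition 1.1** (made precise in Definition 2.1). *Given $n$ points in $\mathbb R^d$ and $t\le n$, let $r_{opt}$ be the least radius of a ball containing $t$ of them. The* 1-cluster *problem asks for a ball of radius at most $w\cdot r_{opt}$ containing at least $t-\Delta$ of the points.*

Nissim and Stemmer [12] obtained $w=O(1)$ both with a trusted curator and in the local model. The curator model is now well understood. Ghazi, Kumar and Manurangsi [8] achieve $w=1+\alpha$ with $\Delta=\tilde O(\sqrt d/\epsilon)$, and Peter, Tsfadia and Ullman [14] show that $t=\tilde\Omega(\sqrt d/w)$ is necessary.

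Less is known in the local model. The protocol of [12, Theorems 3.6 and 5.13] uses three rounds, needs $t\gtrsim n^{0.67}d^{1/3}/\epsilon$, and loses $\Delta\approx n^{1.01}/(\epsilon\sqrt t)$ points. Stemmer [18] refined its main subroutine. For $t\gtrsim n^{1/2+a}\sqrt d/\epsilon$, his version produces a list of about $n^{1+a}/t$ centers, one of which is good, where $a>0$ is a small constant. For $k$-means, the factor $n^a$ was later removed, even in one round [3, 4]. Those guarantees have an additive error on the scale of the whole domain, so they do not control the radius of a small cluster. We know of no earlier non-interactive protocol for 1-cluster with constant $w$.

**An optimal non-interactive protocol:** We answer the question of [12] with a one-round protocol for every $w>1$. Its loss is an explicit function of $n,t,d,\epsilon,w$. For $d=n^{o(1)}$, no one-round protocol has a better exponent. Already at $w=4$ the exponent is below $0.66$ for every $t$.

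**The role of interaction:** With two rounds we obtain loss $\tilde O(\sqrt n/\epsilon)$, which is optimal and is polynomially smaller than what one round allows. We also show that the factor $n^a$ in the cluster size cannot be removed by any amount of interaction, in contrast with $k$-means. The best possible $a$ is $\Theta(1/w^2)$.

| | Rounds | Cluster size $t$ | Additive loss $\Delta$ | Factor $w$ |
|---|---|---|---|---|
| [12] | 3 | $\ge n^{0.67}d^{1/3}$ | $n^{1.01}/\sqrt t$ | $O(1)$ |
| Theorem 3.3 | 1 | any | $n^{(1+\gamma)/2}d^{(1-\gamma)/2}$ | any $w>1$ |
| Theorem 3.4 (lower bound) | 1 | $n/2$ | at least $n^{(1+\gamma)/2}$ | any $w>1$ |
| Theorem 3.5 | 2 | $\ge n^{1/2+113/w^2}\sqrt d$ | $\sqrt n$ | any $w>15$ |
| Theorem 3.6 (lower bound) | any | $\le n^{1/2+1/(1000w^2)}$ | at least $t-1$ | any $w\ge1$ |

Table 1: 1-cluster in the local model, for constant $\epsilon$ and omitting logarithmic factors. Here $\gamma=\frac4\pi\arctan\frac1w$.

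### 1.1 Related techniques

Our users report random Fourier features [16], which have been used for private kernel density estimation [19]. The plan of projecting, searching in low dimension and then averaging follows [8, 3, 4]. The random rotation is used as in [13, 12].

Edmonds, Nikolov and Ullman [6] characterized non-interactive LDP for linear queries by a factorization norm and its dual, and our two bounds are dual in a similar way. Solving such a dual pair by complex analysis is familiar from population recovery [15]. Building Blaschke products from Green potentials is classical (see [7]). Our information bound is a variant of arguments in [5, 11].

## 2 Preliminaries

**Notation.** The domain $X^d$ is the grid of step $1/(|X|-1)$ in $[0,1]^d$. User $j\in[n]$ holds $x_j\in X^d$, and $B(c,r)$ is a closed Euclidean ball. We assume that $\epsilon\le1$ and that $n$ is sufficiently large, and we put $L=\ln(nd|X|/\beta)$. Constants, including those written $C$ or $c_0$, may depend on $w$. They are uniform for $w$ in compact subsets of $(1,\infty)$. Running times count operations on real numbers.

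### 2.1 1-cluster

**Definition 2.1.** *A protocol solves the 1-cluster problem $(X^d,n,t)$ with parameters $(\Delta,w,\beta)$ if the following holds for every input. With probability at least $1-\beta$, it outputs a center and a radius at most $w\cdot r_{opt}$, such that the corresponding ball contains at least $t-\Delta$ input points.*

We allow arbitrary centers in the definition of $r_{opt}$. All our results also hold if the optimal ball must be centered in $X^d$.

### 2.2 Local differential privacy

The server repeatedly chooses a user and a randomizer, based on public coins and earlier messages. The user applies the randomizer to her point and sends the result. A user may be queried many times. Once the public coins are fixed, a transcript $\tau$ has probability $\prod_j\pi_j(\tau,x_j)$, where $\pi_j$ is the product of the probabilities of user $j$'s messages. For continuous messages, use densities.

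**Definition 2.2** ([10]; [12, Definition 5.2]). *A protocol is $\epsilon$-LDP if $\pi_j(\tau,x)\le e^\epsilon\pi_j(\tau,x')$ for all $j,\tau,x,x'$. It is* non-interactive *if all randomizers are chosen before any message is sent.*

Sending a $\pm1$ bit whose mean always lies in $[-\epsilon/3,\epsilon/3]$ is $\epsilon$-LDP.

### 2.3 Random projections and rotations

**Lemma 2.3** ([9]; [12, Lemma 4.2]). *Let $0<\alpha\le1/2$ and $k=\lceil C\alpha^{-2}\ln(n/\beta)\rceil$. Let $A\in\mathbb R^{k\times d}$ have independent $\mathcal N(0,1/k)$ entries, and let $u_1,\dots,u_d$ be a random orthonormal basis. Fix $n+2$ points. With probability at least $1-\beta/2$, every difference $x$ of two of them satisfies*
$$\big|\|Ax\|^2-\|x\|^2\big|\le\alpha\|x\|^2\qquad\text{and}\qquad|\langle u_l,x\rangle|\le C\sqrt{L/d}\,\|x\|\ \text{ for all }l.$$

## 3 Our Algorithms

We begin informally. Suppose that the radius $r$ is known. Let $f:[0,\infty)\to[0,1]$ be close to $1$ on $[0,1]$ and close to $0$ on $[w^2,\infty)$. Then it suffices to maximize
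$$F(c)=\sum_jf\big(\|x_j-c\|^2/r^2\big).$$

If $f(s)=e^{-\lambda s}$, one bit per user lets the server estimate $F$ everywhere to within about $N=\sqrt{nd}/\epsilon$. If $f$ is a *signed* combination of exponentials of total weight $M$, the error is about $MN$. So there are three errors to balance: $t(1-f(1))$, $\;nf(w^2)$ and $MN$.

Such an $f$ is analytic and bounded by $M$ in the right half-plane. The best balance is therefore governed by harmonic measure in the half-plane slit along $[0,1]$ and $[w^2,\infty)$. This leads to the following quantity.

**Definition 3.1.** *For $z>0$ let $h_0(z)=\frac2\pi\arctan\frac1{wz}$ and $h_1(z)=\frac2\pi\arctan\frac zw$. For $1\le N\le t\le n$ let*
$$D_w(t,N)=N\cdot\inf_{z>0}\Big(\frac tN\Big)^{h_0(z)}\Big(\frac nN\Big)^{h_1(z)}.$$
*For $t<N$ let $D_w(t,N)=t$. Also let $T_w(N)=N^{1-1/w^2}n^{1/w^2}$ and $\gamma=\frac4\pi\arctan\frac1w$.*

**Observation 3.2.** *Let $w>1$ and $1\le N\le t\le n$.*

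1. *$D_w(t,N)\le t$, with equality if and only if $t\le T_w(N)$.*
2. *$N(t/N)^\gamma\le D_w(t,N)\le N(n/N)^\gamma$.*
3. *$D_w(t,N)\le n^\alpha D_{(1+\alpha)w}(t,N)$ for $\alpha\geq0$.*
4. *If $1<w'<w$ and $t\ge T_{w'}(N)$, then $D_w(t,N)\le t(N/t)^{c_0}$, where $c_0=c_0(w,w')>0$.*

*Proof.* Put $a=\ln(t/N)$ and $b=\ln(n/N)$, so that $0\le a\le b\le\ln n$. The function $ah_0+bh_1$ tends to $a$ as $z\to0$. Its derivative has the sign of $(b-aw^2)+z^2(bw^2-a)$. This gives item 1.

The same formula shows that $h_0+h_1$ has minimum $\gamma$, at $z=1$, and that $\inf(h_0+w'^2h_1)<1$. These facts give items 2 and 4, since $t\ge T_{w'}(N)$ means $b\le w'^2a$. Item 3 holds because $|\partial h_0/\partial\ln w|$ and $|\partial h_1/\partial\ln w|$ are at most $1/\pi$. $\square$

### 3.1 Our contributions

**Theorem 3.3.** *Fix $w>1$ and let $1/n\le\alpha\le1$. There is a non-interactive $\epsilon$-LDP protocol that solves $(X^d,n,t)$ with parameters $(\Delta,(1+\alpha)w,\beta)$, where*
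$$\Delta=D_w\big(t,\sqrt{nd}/\epsilon\big)\cdot(L/\alpha)^{O(1)}.$$
*Each user sends one bit and runs in time $\mathrm{poly}(d,L/\alpha)$. The server runs in time $\mathrm{poly}(d,L)\cdot(n/\beta)^{\mathrm{poly}(1/\alpha)}$.*

Apply the theorem with $w/(1+\alpha)$ in place of $w$ and use Observation 3.2(3). Taking $\alpha=1/\ln n$ gives factor $w$ and loss $D_w\cdot L^{O(1)}$, in quasi-polynomial time. Taking $\alpha$ to be a small constant gives polynomial time, at the cost of a factor $n^\alpha$ in the loss.

**Theorem 3.4.** *Fix $w>1$. Let $d\ge\ln^4n$, $|X|\ge\ln^7n$ and $\sqrt n/\epsilon\le t\le n/2$. Every non-interactive $\epsilon$-LDP protocol that solves $(X^d,n,t)$ with parameters $(\Delta,w,1/3)$ has*
$$\Delta=\Omega\big(D_w(t,\sqrt n/\epsilon)/\ln n\big).$$

Since $D_w(t,\sqrt{nd}/\epsilon)\le\sqrt d\,D_w(t,\sqrt n/\epsilon)$, the two theorems match up to a factor $\sqrt d\,L^{O(1)}$. For example, let $\epsilon$ be constant and let $d,\log|X|=n^{o(1)}$ be as large as Theorem 3.4 requires. One round can lose polynomially fewer than $t=n^\tau$ points exactly when $\tau>\frac12+\frac1{2w^2}$. This is the exponent $1/w^2$ of Euclidean locality sensitive hashing [1]. At $t=n/2$ the optimal loss is $n^{(1+\gamma)/2+o(1)}$.

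**Theorem 3.5.** *Fix $w>15$, and let $t\ge L^{C}\cdot T_{w/15}(\sqrt{nd}/\epsilon)$. There is a two-round $\epsilon$-LDP protocol that solves $(X^d,n,t)$ with parameters $(\Delta,w,\beta)$, where $\Delta=O(L\sqrt n/\epsilon)$. Each user sends two bits, and the running time is $\mathrm{poly}(n,d,L,1/\beta)$.*

This loss is optimal up to the factor $L$ (Remark 7.2). The requirement on $t$ has the right form:

**Theorem 3.6.** *Let $n$ exceed an absolute constant. Let $1\le w\le\sqrt{\ln n}/200$, $\;n^{-1/4}\le\epsilon\le1$, $\;d\ge24\ln n+1$, and*
$$2\le t\le n^{\frac12+\frac1{1000w^2}}/\epsilon.$$
*No $\epsilon$-LDP protocol, with any number of rounds, solves $(X^d,n,t)$ with parameters $(t-2,w,1/3)$.*

We do not determine the constant in the interactive exponent $\frac12+\Theta(1/w^2)$. We also do not determine the optimal dependence on $d$ when $d$ is polynomial in $n$.

## 4 A smooth indicator for a ball

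In this section $1\le N\le t\le n$. We write $D=D_w(t,N)$, $a=\ln(t/N)$, $b=\ln(n/N)$ and $\ell=\ln n$.

### 4.1 Additional preliminaries

Let $\mathbb H=\{\operatorname{Re}s>0\}$. Its Green function with pole at $x>0$ is $G(s,x)=\ln\left|\frac{s+x}{s-x}\right|$. We use two standard facts [17, Sections 3.6 and 4.5].

**Theorem 4.1.**

1. *(Maximum principle.) Suppose that a subharmonic function on a subdomain of $\mathbb H$ is bounded above, and has $\limsup\le0$ at all but finitely many boundary points. Then it is nonpositive.*
2. *(Riesz decomposition.) Suppose that $U\ge0$ is superharmonic on $\mathbb H$, with $-\nabla^2U=2\pi\mu$. Then $U$ is the Green potential of $\mu$ plus a harmonic function lying between $0$ and $U$.*

Let $I_0=(0,1]$, $I_1=[w^2,\infty)$ and $\Omega=\mathbb H\setminus(I_0\cup I_1)$. The map
$$z(s)=w\sqrt{(s^2-1)/(w^4-s^2)}$$
takes $\Omega$ conformally onto $\mathbb H$, and takes the *gap* $(1,w^2)$ onto $(0,\infty)$. The slit $I_0$ corresponds to $\{iy:|y|<1/w\}$, and $I_1$ corresponds to $\{iy:|y|>w\}$. The harmonic measures of these two sets in $\mathbb H$ are $\operatorname{Re}h_0$ and $\operatorname{Re}h_1$.

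Define $W(s)=a\,h_0(z(s))+b\,h_1(z(s))$ and $U=\operatorname{Re}W$. Then $U$ is nonnegative, bounded and continuous on $\mathbb H$, and harmonic on $\Omega$. It equals $a$ on $I_0$ and $b$ on $I_1$, and it tends to $0$ at every nonzero point of the imaginary axis. By Definition 3.1 and by differentiation,
$$\min_{[1,w^2]}U=\ln\frac DN,\qquad W'(s)=\frac2\pi\cdot\frac{bs^2-aw^2}{s\sqrt{(s^2-1)(w^4-s^2)}}.\tag{1}$$

### 4.2 The construction

**Lemma 4.2.** *Suppose $t\ge T_w(N)$. There is $E=D\cdot\ell^{O(1)}$, with $E\ge D$, such that for every $\theta\in[0,1]$ there is an explicit nonincreasing $f:[0,\infty)\to[0,1]$ with the following properties. Here $\psi=-f'$.*

- *(a) $f(1)\ge1-\theta-E/t$.*
- *(b) $f(s)\le E/n$ and $s\psi(s)\le E/n$ for $s\ge w^2$.*
- *(c) $\psi(s)\ge\theta e^{-s}f(s)$ for $s\ge0$.*
- *(d) $f(s)=\int_0^\infty e^{-\lambda s}\kappa(\lambda)\frac{d\lambda}\lambda$, where $|\kappa(\lambda)|\le\frac EN\min\{\lambda,\frac1\lambda\}$ and $|\kappa(\lambda)|\le n^{O(1)}/\lambda^2$.*

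*Proof.* **Step 1: $U$ is a Green potential.** The hypothesis says that $b\le aw^2$. So $bx^2-aw^2$ is nonpositive on $I_0$ and nonnegative on $I_1$. By (1), the boundary value of $W'$ on the upper side of either slit is $i\pi\varrho(x)$, where
$$\varrho(x)=\frac2{\pi^2}\cdot\frac{|bx^2-aw^2|}{x\sqrt{|(x^2-1)(w^4-x^2)|}}.$$
Thus the upward derivative of $U$ there is $-\pi\varrho(x)$. By symmetry, $-\nabla^2U=2\pi\mu$, where $\mu=\varrho(x)\,dx$ on $I_0\cup I_1$. By both parts of Theorem 4.1, $U(s)=\int G(s,x)\,d\mu(x)$.

In the coordinate $\ln x$, the density of $\mu$ is $O(\ell(1+\delta^{-1/2}))$, where $\delta$ is the distance to $\{0,2\ln w\}$. Hence an interval of length $\delta\le1$ in this coordinate has mass $O(\ell\sqrt\delta)$.

**Step 2: discretization.** Let $\mu'$ be the restriction of $\mu/2$ to $[n^{-2},n^2]$. Let $\zeta_1,\zeta_2,\dots\in I_0\cup I_1$ be the first points at which its distribution function reaches $1,2,\dots$. There are $O(\ell^2)$ of them, and their number in any interval is within $1$ of its $\mu'$-mass. Put
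$$\mathcal B(s)=\prod_h\frac{s-\zeta_h}{s+\zeta_h},\qquad\text{so that}\qquad-\ln|\mathcal B(s)|=\sum_hG(s,\zeta_h).$$

For real $s>0$ we have $G(s,x)=\ln\coth\frac{|\ln s-\ln x|}2$. So each set $\{x:G(s,x)>y\}$ is an interval, and for $y\ge1$ it has logarithmic length $O(e^{-y})$. Let $K=2\ln\ell+C$. Integrating over levels $y$ gives
$$\Big|\sum_h\min\{G(s,\zeta_h),K\}-\int\min\{G,K\}\,d\mu'\Big|\le K,\qquad\int(G-K)_+\,d\mu=O(\ell e^{-K/2})=O(1).$$
For $s\in[1/n,n]$, the part of $\mu$ outside $[n^{-2},n^2]$ contributes $O(\ell/n)$ to $U(s)$. Therefore
$$\mathcal B(s)^2\le\ell^{O(1)}e^{-U(s)}\qquad\text{for }s\in[1/n,n].\tag{2}$$

If $s$ lies in the gap at distance at least $\ell^{-2}$ from the slits, then $G(s,\zeta_h)\le K$ for all $h$. In that case we also get $\mathcal B(s)^2\ge\ell^{-O(1)}e^{-U(s)}$. By (1), $|U(s)-U(s')|=O(\ell\sqrt{|s-s'|})$ on $[1,w^2]$. So there is an interval of such points, of length $\ell^{-2}$, on which $U\le\ln(D/N)+O(1)$. Hence
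$$Z:=\int_0^\infty\frac{\mathcal B(s)^2}{(1+s)^3}\,ds\ge\ell^{-O(1)}\frac ND.\tag{3}$$

**Step 3: the case $\theta=0$.** Let $\psi_0(s)=\mathcal B(s)^2/(Z(1+s)^3)$ and $f_0(s)=\int_s^\infty\psi_0$. We use (2) on $[1/n,n]$ and $|\mathcal B|\le1$ elsewhere. Together with (3), this gives
$$1-f_0(1)\le\ell^{O(1)}\frac Dt,\qquad\psi_0(s)\le\ell^{O(1)}\frac Dn(1+s)^{-2}\quad\text{for }s\ge w^2.$$
These imply (a) and (b), and (c) is trivial.

The rational function $\psi_0$ has all its poles in the open left half-plane. So it is the Laplace transform of
$$\kappa_0(\lambda)=\frac1{2\pi}\int_{\mathbb R}\psi_0(iy)e^{i\lambda y}\,dy,$$
and $\kappa_0(0)=0$. Integrating in $s$ gives the formula in (d).

Since $|\mathcal B(iy)|=1$, we have $|\kappa_0'|\le1/Z$, and so $|\kappa_0(\lambda)|\le\lambda/Z$. Each factor of $\mathcal B$ has total variation $2\pi$ on the imaginary axis, so integration by parts gives $\lambda|\kappa_0(\lambda)|=O(\ell^2/Z)$. Since $\zeta_h\ge n^{-2}$, a second integration by parts gives $\lambda^2|\kappa_0(\lambda)|\le n^{O(1)}$. This proves (d).

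**Step 4: general $\theta$.** Put $f(s)=f_0(s)(1-\theta+\theta e^{-s})$. Then $\psi=\psi_0\cdot(1-\theta+\theta e^{-s})+\theta e^{-s}f_0$, which gives (a), (b) and (c). Property (d) holds with
$$\kappa(\lambda)=(1-\theta)\kappa_0(\lambda)+\theta\,\mathbf 1[\lambda>1]\,\frac{\lambda}{\lambda-1}\kappa_0(\lambda-1).$$
Only constant factors are lost. $\square$

### 4.3 A converse

**Lemma 4.3.** *Let $S=2w^2\ell$. There is a signed measure $\nu$ on $[0,1]\cup[w^2,S]$ such that*
$$|\nu|([0,1])\le t,\qquad|\nu|([w^2,S])\le n,\qquad\sup_{\lambda\ge0}\Big|\int e^{-\lambda s}d\nu\Big|\le N,\qquad\nu([0,1])=\Omega(D/\ell).$$

*Proof.* Let $\Delta_0=c_0D/\ell$ for a small constant $c_0$. Let $\mathcal C$ be the set of functions $f+g$ on $[0,1]\cup[w^2,S]$ where:

- $f$ is a finite real sum $\sum_hm_he^{-\lambda_hs}$, with $\lambda_h\ge0$ and $\sum_h|m_h|\le\Delta_0/N$;
- $g$ is continuous, with $|g|<\Delta_0/t$ on $[0,1]$ and $|g|<\Delta_0/n$ on $[w^2,S]$.

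This set is convex and open in the uniform norm. We claim that $\mathbf 1_{[0,1]}\notin\mathcal C$. Given the claim, the Hahn–Banach theorem provides $\nu\ne0$ with
$$\nu([0,1])\ge\Delta_0\left(\frac{|\nu|([0,1])}t+\frac{|\nu|([w^2,S])}n+\frac1N\sup_{\lambda\ge0}\Big|\int e^{-\lambda s}d\nu\Big|\right).$$
Scaling the bracket to $1$ proves the lemma.

Suppose that $\mathbf 1_{[0,1]}=f+g$. Let $q=1+1/\ell$ and $\phi(s)=f(s/q)-f(s)$. Then $|\phi|$ is at most $2\Delta_0/N$ on $\mathbb H$, at most $2\Delta_0/t$ on $[0,1]$, and at most $2\Delta_0/n$ on $[qw^2,S]$.

Since $\Delta_0\le t/4$, the function $f$ drops by at least $1/2$ between $1$ and the first power of $q$ that is at least $w^2$. This takes $O(\ell)$ steps. So $|\phi(s_0)|=\Omega(1/\ell)$ for some $s_0\in(1,qw^2)$.

Let $\tilde U$ be the function $U$ defined with $\tilde w=\sqrt q\,w$ in place of $w$. The function $\frac2\pi\operatorname{Re}\arcsin(s/S)$ is the harmonic measure of $[S,\infty)$ in $\mathbb H\setminus[S,\infty)$. The maximum principle on the slit domain for $\tilde w$ gives
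$$\ln|\phi(s)|\le\ln\frac{2\Delta_0}N-\tilde U(s)+b\cdot\frac2\pi\operatorname{Re}\arcsin\frac sS.$$
At $s_0$ the last term is at most $1$. By (1) and Observation 3.2(3), $\tilde U(s_0)\ge\ln(D/N)-1$. Hence $|\phi(s_0)|\le2e^2c_0/\ell$, a contradiction for small $c_0$. $\square$

## 5 Locating a small cluster – one round

We now prove Theorem 3.3. Let $N=\sqrt{nd}/\epsilon$ and $D=D_w(t,N)$. If $t\le T_w(N)$ or $t<N$, then $D=t$ and any ball of radius $0$ is a valid output. So assume otherwise; in particular $d\le n$. We take $\alpha$ below a small constant and prove the factor $(1+O(\alpha))w$, which suffices after rescaling $\alpha$.

Let $f,\psi,\kappa,E$ be as in Lemma 4.2, with $\theta$ chosen below. Let $r_{min}=1/(100w|X|)$ and $\rho=\max\{r_{opt},r_{min}\}$. Let $\mathcal R$ be the set of radii $4\sqrt d(1+\alpha)^{-h}$, for $h=0,1,\dots$, that are at least $r_{min}$.

### 5.1 A one-bit sketch

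---

**Algorithm `Sketch`**

**Public parameters:** $A$ and $u_1,\dots,u_d$ from Lemma 2.3, $\Lambda=\lceil CL\rceil$, and $V=\{0\}\cup\{2^hu_l:\ l\in[d],\ h\in\mathbb Z,\ |h|\le\Lambda\}$.

1. For each user $j$, publicly and independently draw $\ln\lambda_j$ uniformly from $[-\Lambda,\Lambda]$, $\;g_j\sim\mathcal N(0,I_k)$, $\;v_j$ uniformly from $V$, and $\varphi_j$ uniformly from $[0,2\pi)$. Put $\xi_j=\sqrt{2\lambda_j}\,g_j$.
2. User $j$ sends $Y_j\in\{\pm1\}$ with mean $\frac\epsilon3\cos\big(\langle\xi_j,Ax_j\rangle+\langle v_j,x_j\rangle+\varphi_j\big)$.

---

**Observation 5.1.** *`Sketch` is non-interactive and $\epsilon$-LDP.*

For $r\in\mathcal R$ and $y\in\mathbb R^k$, write $s_j=\|Ax_j-y\|^2/r^2$. For $v\in V$ define
$$F_r(y)=\sum_jf(s_j),\qquad H_r(y,v)=\sum_j\psi(s_j)e^{i\langle v,x_j\rangle}.$$
To estimate these, the server forms
$$Z_j(y)=\frac{12\Lambda|V|}\epsilon\,\kappa(r^2\lambda_j)\,Y_j\,e^{-i(\varphi_j+\langle\xi_j,y\rangle)},$$
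$$\hat F_r(y)=\operatorname{Re}\sum_{j:\,v_j=0}Z_j(y),\qquad\hat H_r(y,v)=\sum_{j:\,v_j=v}r^2\lambda_jZ_j(y).$$

**Lemma 5.2.** *There is $\eta=D\cdot(L/\alpha)^{O(1)}$, with $\eta\ge E$ and independent of $\theta$, such that the following holds. Fix $A$ and the basis as in Lemma 2.3. With probability at least $1-\beta/4$, for all $r\in\mathcal R$, $v\in V$ and $\|y\|\le100w\sqrt d/\alpha$,*
$$|\hat F_r(y)-F_r(y)|\le\eta,\qquad r\|\nabla\hat F_r(y)-\nabla F_r(y)\|\le\eta,\qquad|\hat H_r(y,v)-H_r(y,v)|\le\eta.$$

*Proof.* Average over $Y_j$ and $\varphi_j$, then over $g_j$, and then over $\lambda_j$ and $v_j$. This gives
$$\mathbb E\big[Z_j(y)\mathbf 1[v_j=v]\big]=e^{i\langle v,x_j\rangle}\int_{r^2e^{-\Lambda}}^{r^2e^\Lambda}e^{-\lambda s_j}\kappa(\lambda)\frac{d\lambda}\lambda.$$
The extra factor $r^2\lambda_j$ in $\hat H$ multiplies the integrand by $\lambda$. Without truncation, the two integrals would be $f(s_j)$ and $\psi(s_j)$. We have $|\ln r|=O(L)$ and $r\|\nabla_ye^{-\lambda s_j}\|\le\sqrt\lambda$. So by Lemma 4.2(d), each of the three estimates has bias at most $1$ when the constant in $\Lambda$ is large.

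By (d) again, $|\kappa|$, $\sqrt\lambda|\kappa|$ and $\lambda|\kappa|$ are all at most $E/N$. Put $M=12\Lambda|V|E/(\epsilon N)$. Each user contributes to a given estimate with probability $1/|V|$. Her contribution to $\hat F$ or $\hat H$ is at most $M$ in absolute value. Her contribution to a coordinate of $r\nabla\hat F$ is at most $\sqrt2M$ times the absolute value of a standard Gaussian. By Bernstein's inequality, each of these sums deviates from its mean by
$$O\big(M\sqrt{nh/|V|}+Mh\big),$$
except with probability $e^{-h}$, for $h\ge1$.

Except with probability $\beta/8$, all $\|g_j\|$ are $e^{O(L)}$. Then all the functions involved are $e^{O(L)}$-Lipschitz in $y$. So a union bound over a net of size $e^{O(kL)}$ suffices, and we take $h=O(kL)$. Since $|V|=O(dL)$, $k=O(L/\alpha^2)$ and $d\le n$, the error is at most $\frac EN\cdot\frac{\sqrt{nd}}\epsilon\cdot(L/\alpha)^{O(1)}$. $\square$

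Put $\Gamma=C\eta L/\alpha^2$ and $\theta=\Gamma/t$. If $\Gamma>t/100$, the theorem is again trivial, so assume that $\Gamma\le t/100$.

Let $c^*\in[0,1]^d$ be the center of an optimal ball. From now on we assume the conclusion of Lemma 5.2, and that of Lemma 2.3 for the points $x_1,\dots,x_n,c^*,0$.

### 5.2 Weighted averages in $\mathbb R^d$

Call $y$ *$r$-heavy* if $F_r(y)\ge t-4\Gamma$. For such $y$ define
$$P=\{j:s_j\le w^2\},\qquad\Psi=\sum_{j\in P}\psi(s_j),\qquad m=\frac1\Psi\sum_{j\in P}\psi(s_j)x_j.$$

**Lemma 5.3.** *If $y$ is $r$-heavy, then $|P|\ge t-5\Gamma$ and $\Psi\ge e^{-w^2}\Gamma/2$. Moreover, the server can efficiently compute a point $\hat m_r(y)$ within distance $\alpha r$ of $m$.*

*Proof.* By Lemma 4.2(b), $\sum_{j\in P}f(s_j)\ge t-5\Gamma$. This bounds $|P|$, and by (c) it also bounds $\Psi$. In particular $y$ is within $wr$ of some $Ax_j$, so Lemma 5.2 applies to it.

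The points indexed by $P$ have diameter at most $2wr/\sqrt{1-\alpha}$. Hence $|\langle u_l,x_j-m\rangle|\le\delta:=Cwr\sqrt{L/d}$ for all $j\in P$ and all $l$. Let $\sigma=\alpha r/(4\delta\sqrt d)$. Then $\sigma=\Theta(\alpha/\sqrt L)$ and $\sigma\le1/10$.

Fix $l$, and put $m_l=\langle u_l,m\rangle$. Let $\omega=2^h\le\sigma/\delta$. Expand $e^{i\omega\langle u_l,x_j-m\rangle}$ to first order. The linear terms cancel in the weighted sum over $P$, and the users outside $P$ contribute at most $E$. Therefore
$$\left|\frac{\hat H_r(y,\omega u_l)}{\Psi e^{i\omega m_l}}-1\right|\le\frac{\sigma^2}2+\frac{2\eta}\Psi\le\sigma^2,$$
by the choice of $\Gamma$. So the argument of $\hat H_r(y,\omega u_l)$ gives $\omega m_l$ modulo $2\pi$, to within $2\sigma^2$.

Start with $\omega=2^{-\Lambda}$. Then $|\omega m_l|\le1$, so there is no ambiguity. Double $\omega$ as long as it stays at most $\sigma/\delta$. At each step the previous estimate predicts $\omega m_l$ to within $4\sigma^2$, which determines the multiple of $2\pi$. The last frequency exceeds $\sigma/(2\delta)$, so we learn $m_l$ to within $4\sigma\delta=\alpha r/\sqrt d$. Doing this for every $l$ gives $\hat m_r(y)$. $\square$

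### 5.3 Algorithm `LDP-OneRound`

---

**Algorithm `LDP-OneRound`**

1. Run `Sketch`.
2. Go over $r\in\mathcal R$ in decreasing order. Let $K_r$ consist of the points $y\in\frac{\alpha r}{\sqrt k}\mathbb Z^k$ that are within distance $2r$ of $K_{(1+\alpha)r}$ and satisfy $\hat F_r(y)\ge t-3\Gamma$. For the largest radius, use $\{0\}$ in place of $K_{(1+\alpha)r}$.
3. Let $r$ be the smallest radius with $K_r\ne\emptyset$, and pick $y\in K_r$. While $r\|\nabla\hat F_r(y)\|>3\eta$, move $y$ a distance $rn^{-C}$ in the direction of $\nabla\hat F_r(y)$.

   % At a stationary point, $y$ is the projection of a weighted average of input points.
4. Take the ball of radius $(1+C\alpha)wr$ around $\hat m_r(y)$.
5. If the radius is below $1/(2|X|)$, move the center to the nearest point of $X^d$ and set the radius to $0$. Output the ball.

---

**Lemma 5.4.** *Every $y\in K_r$ is $r$-heavy, and $|K_r|\le n(Cw/\alpha)^k$. If $r\in\mathcal R$ and $r\ge(1+2\alpha)\rho$, then $K_r$ contains a point $y_r^*$ at which all points of the optimal ball have $s_j\le1$.*

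*Proof.* All examined points have norm at most $2\sum_{r\in\mathcal R}r\le16\sqrt d/\alpha$. So Lemma 5.2 shows that the points of $K_r$ are heavy. Each is thus within $wr$ of some $Ax_j$, and comparing volumes bounds $|K_r|$.

Let $y_r^*$ be the lattice point nearest to $Ac^*$. It is within $\alpha r/2$ of $Ac^*$. The projected optimal points are therefore within $\sqrt{1+\alpha}\,\rho+\alpha r/2\le r$ of $y_r^*$. By Lemma 4.2(a), $\hat F_r(y_r^*)\ge t-\Gamma-E-\eta\ge t-3\Gamma$. Finally, $y_r^*$ is within $2r$ of $y^*_{(1+\alpha)r}$, or of $0$ for the largest radius. So $y_r^*\in K_r$ by induction. $\square$

*Proof of Theorem 3.3.* Privacy follows from Observation 5.1. By Lemma 5.4, Step 3 selects $r\le(1+\alpha)(1+2\alpha)\rho$.

By Lemma 4.2(d), the Hessian of $r^2F_r$ has norm at most $2n\int|\kappa|\,d\lambda\le n^{O(1)}$. In each move of Step 3, the directional derivative of $rF_r$ is at least $2\eta\ge2$. So for large $C$, each move increases $F_r$ by at least $n^{-C}$. Thus $y$ stays heavy, and the loop ends after $n^{O(1)}$ moves.

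At the end $r\|\nabla F_r(y)\|\le4\eta$, where
$$r\nabla F_r(y)=\frac2r\sum_j\psi(s_j)(Ax_j-y).$$
By Lemma 4.2(b), the users outside $P$ contribute a vector of norm at most $2E$. Hence $\|Am-y\|\le3\eta r/\Psi\le\alpha r$.

Write $m=\sum_{j\in P}p_jx_j$, a convex combination. For any input point $x$ indexed by $P$,
$$\|x-m\|^2=\sum_jp_j\|x-x_j\|^2-\frac12\sum_{j,j'}p_jp_{j'}\|x_j-x_{j'}\|^2.$$
The same identity holds after applying $A$. The projected squared distances on the right are at most $4w^2r^2$, so each differs from the original one by at most $8\alpha w^2r^2$. It follows that
$$\|x-m\|^2\le\|Ax-Am\|^2+12\alpha w^2r^2\le(w+\alpha)^2r^2+12\alpha w^2r^2.$$
By Lemma 5.3, the ball in Step 4 contains at least $t-5\Gamma$ input points. Its radius is $(1+O(\alpha))w\rho$.

If $r_{opt}>0$, then $r_{opt}\ge1/(2|X|)$ and $\rho=r_{opt}$. If $r_{opt}=0$, then Step 5 sets the radius to $0$. Step 5 never loses a point, because a grid point within distance less than $1/(2|X|)$ of the center is the nearest one.

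Step 2 examines at most $(C/\alpha)^k$ lattice points for each point it kept at the previous radius. With Lemma 5.4 this gives the stated running time. The server aborts if that time is exceeded. $\square$

## 6 Locating a small cluster – two rounds

A second round lets the server count points in explicit balls. The difficulty is that there are many candidate balls, and they may overlap. We use a dichotomy: either two heavy balls are close enough to certify a solution together, or the balls to be counted are disjoint.

---

**Algorithm `LDP-TwoRounds`**

1. Run Steps 1–2 of `LDP-OneRound` with $\epsilon/2$, $\;\alpha=1/200$, and $w_1=w/14.5$ in place of $w$.
2. For each $r\in\mathcal R$ put $R=2.02\,w_1r$. Let $\mathcal C_r$ be a maximal subset of $\{\hat m_r(y):y\in K_r\}$ with pairwise distances greater than $2R$. Call $r$ *crowded* if two points of $\mathcal C_r$ are within $6R$ of each other.
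3. Give user $j$ a public uniform $r_j\in\mathcal R$, and public uniform signs $\sigma_j(c)$ for $c\in\mathcal C_{r_j}$. If $r_j$ is not crowded and $x_j\in B(c,3R)$ for some $c\in\mathcal C_{r_j}$, she sends $Y_j'\in\{\pm1\}$ with mean $\frac\epsilon6\sigma_j(c)$. Otherwise she sends a uniform bit.

   % When $r_j$ is not crowded, there is at most one such $c$.
4. For uncrowded $r$ and $c\in\mathcal C_r$, put $\hat n_r(c)=\frac{6|\mathcal R|}\epsilon\sum_{j:\,r_j=r}Y_j'\sigma_j(c)$.
5. Take the least $r$ that is crowded or has some $\hat n_r(c)\ge t-\Delta/2$. In the first case use $B(c,7R)$, with $c$ from a close pair. In the second case use $B(c,3R)$. Finish with Step 5 of `LDP-OneRound`.

---

*Proof of Theorem 3.5.* Each of the two bits is $\epsilon/2$-LDP. By Observation 3.2(4) with $w'=w/15<w_1$, the hypothesis on $t$ ensures that $D<t$ and $\Gamma\le t/100$. So the lemmas of Section 5 apply.

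For $y\in K_r$, the ball $B(\hat m_r(y),R)$ contains all the points indexed by $P$, because $2w_1r/\sqrt{1-\alpha}+\alpha r\le R$. The balls $B(c,R)$ with $c\in\mathcal C_r$ are therefore disjoint, and each contains at least $0.95t$ points. In particular $|\mathcal C_r|\le n$. If $r$ is crowded, then $B(c,7R)$ contains two of these balls, and hence at least $t$ points.

If $r$ is not crowded, then $\hat n_r(c)$ is an unbiased estimate of the number of points in $B(c,3R)$. We have $|\mathcal R|=O(L)$, and we may assume $L^2\le n$, since otherwise the claim is trivial. By Bernstein's inequality and a union bound, with probability at least $1-\beta/4$ all these estimates have error at most $\Delta/2$, where $\Delta=O(L\sqrt n/\epsilon)$. So the output ball contains at least $t-\Delta$ points.

Let $r$ be the least radius in $\mathcal R$ that is at least $(1+2\alpha)\rho$. By Lemma 5.4, $B(\hat m_r(y_r^*),R)$ contains all the optimal points. By maximality of $\mathcal C_r$, so does $B(c,3R)$ for some $c\in\mathcal C_r$. Thus $r$ qualifies in Step 5, and the output radius is at most $7R\le14.5\,w_1\rho=w\rho$. The case $r_{opt}=0$ is handled as before. $\square$

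## 7 Lower bounds

Each lower bound exhibits two input distributions that the output radius of a correct protocol would tell apart. The following lemma shows that no protocol can do so.

**Lemma 7.1.** *Let $c$ be a random parameter, and let $P_c,Q_c$ be distributions on $X^d$. Put*
$$\sigma^2=\sup_{|h|\le1}\mathbb E_c\Big(\int h\,d(P_c-Q_c)\Big)^2.$$
*Run an $\epsilon$-LDP protocol on $n$ independent samples from $P_c$ or from $Q_c$. Assume that the protocol is non-interactive, or that $Q_c$ does not depend on $c$. Then the total variation distance between the two transcripts, averaged over $c$, is at most $7\sigma\epsilon\sqrt n$.*

*Proof.* Fix the public coins, and write $\pi_j(\tau,Q)=\mathbb E_{x\sim Q}\pi_j(\tau,x)$. Under $Q_c$, the transcript $\tau$ has probability $\prod_j\pi_j(\tau,Q_c)$, and similarly under $P_c$. Let
$$\delta_j=\frac{\pi_j(\tau,P_c)}{\pi_j(\tau,Q_c)}-1.$$
Multiplying the law of $\tau$ under $Q_c$ by $1+\delta_j$ gives its law when only user $j$ samples from $P_c$. So $\mathbb E_{Q_c}\delta_j=0$. Also $\delta_j\ge e^{-1}-1$, and in this range $-\ln(1+\delta)\le-\delta+\delta^2$. The Kullback–Leibler divergence of the $Q_c$-transcript from the $P_c$-transcript is therefore at most $\sum_j\mathbb E_{Q_c}\delta_j^2$.

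Fix a point $x_0$, and put $h_{j,\tau}(x)=\pi_j(\tau,x)/\pi_j(\tau,x_0)-1$. Then $|h_{j,\tau}|\le2\epsilon$ and
$$\delta_j^2\le e^2\Big(\int h_{j,\tau}\,d(P_c-Q_c)\Big)^2.$$

If $Q_c$ does not depend on $c$, then $\tau$ is independent of $c$, and $\mathbb E\delta_j^2\le4e^2\epsilon^2\sigma^2$. If the protocol is non-interactive, then $h_{j,\tau}$ depends only on the messages of user $j$. Their law is at most $e$ times their law on input $x_0$, which does not depend on $c$. So $\mathbb E\delta_j^2\le4e^3\epsilon^2\sigma^2$. Pinsker's and Jensen's inequalities complete the proof. $\square$

### 7.1 Non-interactive protocols

*Proof of Theorem 3.4.* Let $N=\sqrt n/\epsilon$, $\;\ell=\ln n$, $\;\alpha=1/\ell$ and $w_1=(1+10\alpha)w$. Take $\nu=\nu_+-\nu_-$ and $S$ from Lemma 4.3, applied with $w_1$. Put $\Delta_1=\nu([0,1])/400$. By Observation 3.2(3), $\Delta_1=\Omega(D_w(t,N)/\ell)$. We show that $\Delta\le\Delta_1/4$ is impossible.

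**The distributions.** Start from $\nu_+/200$ and $\nu_-/200$. Add the same atom at $0$ to both, so that their masses on $[0,1]$ become $t+\Delta_1$ and $t-\Delta_1$. Then add atoms at $S$ to bring both total masses to $n$. The bounds on $|\nu|$ and the assumption $t\le n/2$ make all these atoms nonnegative. Call the resulting measures $\mu_P$ and $\mu_Q$. Since $\mu_P-\mu_Q=(\nu-\nu([0,S])\delta_S)/200$, where $\delta_S$ is the unit mass at $S$,
$$\Big|\int e^{-\lambda s}d(\mu_P-\mu_Q)\Big|\le\frac N{100}\qquad\text{for all }\lambda\ge0.\tag{4}$$

Let $k=\lceil C\ell^3\rceil\le d$ and $r=1/(1000k\sqrt S)$. Let $c$ be uniform on the torus $[0,1)^k$. To sample from $P_c$, draw $s\sim\mu_P/n$ and $g\sim\mathcal N(0,I_k/k)$, and take $c+r\sqrt s\,g$ modulo $1$. Round this point to $X^k$ and pad it with zeros. Define $Q_c$ in the same way from $\mu_Q$. Since $|X|\ge\ell^7$, rounding moves a point by at most $\alpha r/2$.

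**They are indistinguishable.** The map $c\mapsto\int h\,d(P_c-Q_c)$ is a convolution on the torus. Its multiplier at frequency $\xi\in\mathbb Z^k$ is $\frac1n\int e^{-\lambda s}d(\mu_P-\mu_Q)$, with $\lambda=2\pi^2r^2\|\xi\|^2/k$. By (4) and Parseval's identity, $\sigma\le N/(100n)$. Lemma 7.1 bounds the distance between the transcripts by $0.07$.

**The output radius distinguishes them.** In either case, the following events hold together with probability at least $0.98$.

- For all $j\ne j'$, we have $\big|\|g_j\|^2-1\big|\le\alpha$ and $|\langle g_j,g_{j'}\rangle|\le\alpha$.
- No point wraps around the torus. For this it suffices that $c$ is at distance $2r\sqrt S$ from the boundary of the cube.
- The number of users with $s_j\le1$ is within $\Delta_1/2$ of its mean.

The last event follows from Chebyshev's inequality. The variance is at most $2t$, while Observation 3.2(2) and $N\ge\sqrt t$ give $\Delta_1=\Omega(t^{(1+\gamma)/2}/\ell)$.

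Under $P_c$, at least $t$ users have $s_j\le1$. So $r_{opt}\le(1+2\alpha)r$, and a correct output has radius at most $(1+2\alpha)wr$.

Under $Q_c$, a ball containing $t-\Delta_1/4$ points contains $J\ge\Delta_1/4\ge\ell$ points with $s_j\ge w_1^2$. Before rounding, any two of these have squared distance at least
$$(1-2\alpha)(s_j+s_{j'})r^2\ge2(1-2\alpha)w_1^2r^2.$$
In a ball of radius $R$, the average squared distance over all $J^2$ ordered pairs is at most $2R^2$. So the radius of a correct output is at least
$$\sqrt{(1-1/J)(1-2\alpha)}\;w_1r-\alpha r/2>(1+2\alpha)wr.$$

Thus the output radius is at most $(1+2\alpha)wr$ with probability at least $2/3-0.02$ under $P_c$, and at most $1/3+0.02$ under $Q_c$. This contradicts the bound $0.07$. $\square$

### 7.2 Interactive protocols

We plant a noisy copy of a hidden center. As in statistical query lower bounds, we use the remaining mass to cancel its low-degree Fourier coefficients.

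*Proof of Theorem 3.6.* Let $\ell=\ln n$, $\;k=\lceil24\ell\rceil$, and $t_0=n^{1/2+1/(1000w^2)}/\epsilon$. We work in $\{0,1\}^k$, viewed as a subset of $X^d$. Let $Q$ be the uniform distribution on it. By Hoeffding's inequality, with probability at least $1-1/n$, any two of $n$ samples from $Q$ differ in at least $k/4$ coordinates. Every ball containing two of them then has radius at least $\sqrt k/4$.

Put $p=4t_0/n$, $\;q=1/(33w^2)$ and $J=\lfloor\ell/50\rfloor$. Then $p\le n^{-1/5}$. For uniform $c\in\{0,1\}^k$, define $P_c$ by its density
$$\frac{dP_c}{dQ}(x)=1+p\sum_{I\subseteq[k],\,|I|>J}(1-2q)^{|I|}\chi_I(x\oplus c),$$
where $\chi_I$ are the parity characters.

The same sum over *all* $I$ is the density of the distribution $\mathcal T_c$ that flips each bit of $c$ independently with probability $q$. The number of omitted terms is at most
$$(ek/J)^J\le(1250e)^{\ell/50}\le n^{1/5}\le1/p,$$
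and each has absolute value at most $1$. Hence $P_c\ge p\,\mathcal T_c$ pointwise. In particular $P_c$ is a probability distribution.

By Markov's inequality, $\mathcal T_c$ gives mass at least $1/2$ to the Euclidean ball $B(c,\sqrt{2qk})$. So under $P_c$, with probability $1-o(1)$, this ball contains at least $t_0\ge t$ samples. In that case
$$w\cdot r_{opt}\le\sqrt{2k/33}<\sqrt k/4.$$
A protocol with $\Delta=t-2$ and $\beta=1/3$ would therefore distinguish $P_c$ from $Q$ with advantage $1/3-o(1)$.

On the other hand, Parseval's identity gives $\sigma\le p(1-2q)^{J+1}\le p\,n^{-1/(825w^2)}$. Since $Q$ does not depend on $c$, Lemma 7.1 bounds the advantage by
$$28\exp\left(-\Big(\frac1{825}-\frac1{1000}\Big)\frac\ell{w^2}\right)<0.01,$$
where we used $\ell/w^2\ge40000$. This is a contradiction. $\square$

**Remark 7.2.** The usual counting bound $\Delta=\Omega(N)$, with $N=\sqrt n/\epsilon$, holds for any number of rounds when $N\le t\le c_0n$ and $d\ge24\ln n+1$. To see this, let each point be the origin with probability $(t\pm N/400)/n$, and uniform in $\{0,1\}^k$ otherwise. Lemma 7.1 bounds the distinguishing advantage by $0.07$. For small $c_0$, Chebyshev's inequality shows that each of the following holds with probability at least $0.98$. In the first case $r_{opt}=0$. In the second case no point occurs $t-N/1600$ times, so a protocol with $\Delta\le N/1600$ must output a positive radius.
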